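\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ggamma}{{\boldsymbol \gamma}}
\DeclareMathOperator{\csm}{c^{sm}}
\DeclareMathOperator{\mC}{mC}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Exp}{Exp^*}
\DeclareMathOperator{\Expy}{Exp_y^*}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\DT}{DT}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gr}{Gr}
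\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{fact}{Fact}[section]
\newtheorem{lemma}[fact]{Lemma}
\newtheorem{theorem}[fact]{Theorem}
\newtheorem{proposition}[fact]{Proposition}
\newtheorem{corollary}[fact]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[fact]{Definition}
\newtheorem{example}[fact]{Example}
\newtheorem{remark}[fact]{Remark}

\title[Motivic characteristic classes for arbitrary quivers]{Motivic characteristic classes and Donaldson-Thomas type identities for arbitrary quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rim\'anyi proved that the Chern-Schwartz-MacPherson (CSM) and motivic Chern (MC) classes of Dynkin quiver orbits satisfy a Donaldson-Thomas type identity in the cohomological and K-theoretic Hall algebras. We extend this identity to every quiver and every stability function, and we give a closed formula for each factor as a sum over directed graphs. We show that the K-theoretic identity specializes to the quantum dilogarithm identities and, more generally, to the refined wall-crossing formula of every weighted homogeneous Jacobi-finite potential on the quiver. Finally, we prove Rim\'anyi's conjectured product formula for the CSM class $c^o_\beta$ and find its exact range: for a real Schur root $\beta$ of any quiver, it holds if and only if the representation space has finitely many orbits.
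\end{abstract}

\maketitle

\section{Introduction}

This paper is about the identities that motivic characteristic classes satisfy in the Hall algebras of a quiver, and about what these identities say in Donaldson-Thomas (DT) theory.

\subsection{Motivic characteristic classes in Hall algebras}

The equivariant CSM class \cite{O} and the equivariant MC class \cite{BSY,FRW} are additive invariants of invariant subvarieties. For subvarieties of the representation spaces of a quiver $Q$ they belong to the deformed cohomological and K-theoretic Hall algebras (CoHA, KHA) of \cite{KS,YZ}.

For a positive root $\beta$ of a Dynkin quiver let $c^o_\beta$ and $C^o_\beta$ be the two classes of the open orbit. Rim\'anyi \cite[Theorem 8.5]{Ri} considered a generic stability function $Z$ and the product, in the order of decreasing phase, of the exponentials of these classes over the $Z$-stable roots. He proved that the product is independent of $Z$. He also raised three problems: to find an operation that turns this identity into the quantum dilogarithm identity \cite[Remark 8.7]{Ri}, to extend it to non-Dynkin quivers with potentials \cite[Section 10.2]{Ri}, and to prove a product formula for $c^o_\beta$ \cite[Conjecture 9.2]{Ri}. The later formulas for CSM classes of quiver orbits that we know of, due to Elkin \cite{E1,E2}, concern type $A$.

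\subsection{Donaldson-Thomas type identities for arbitrary quivers}

Our {\bf first result} is Theorem \ref{thm:main}, which removes both the Dynkin and the genericity assumption. Loops and oriented cycles are allowed. The classes in the exponents are explicit sums over connected directed graphs, and in cohomology they are still indexed by positive roots.

The factorization comes from Harder-Narasimhan filtrations, as in \cite{Re,Ri}, and the passage to logarithms follows Joyce \cite{J}. The graph formula is a version for characteristic classes of the abelianization of numerical quiver invariants, for which see \cite{MR} and its references.

\subsection{Quantum dilogarithms and potentials}

In Section \ref{sec:I} we define a homomorphism from the degree zero part of the KHA to the quantum torus. Its values depend on an equivariant parameter $\tau$ that scales the arrows. Our {\bf second result} is Theorem \ref{thm:W}. It says that the image of our identity at $\tau=0$ is the wall-crossing formula without potential, and that the image at $\tau=q^{-1/d}$ is the wall-crossing formula of {\em any} Jacobi-finite potential of weighted degree $d$. Thus one identity, in which no potential appears, implies the Keller-type quantum dilogarithm identities \cite{Ke} of all such potentials (Corollary \ref{cor:keller}). In cohomology we also give an identity for an arbitrary potential (Proposition \ref{prop:anyW}).

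The wall-crossing formulas with potential are themselves known \cite{KS,DM}, and the invariants of Jacobi-finite potentials are studied in \cite{Da}. What we add is that they are specializations of identities among characteristic classes. The principle that a potential enters an index only through its weights is used in physics \cite{HKY,BMP}; see also the comparison of K-theoretic and cohomological invariants in \cite{De}. Our proof combines methods of Teleman \cite{T} and Steenbrink \cite{St2}, and it allows strictly semistable modules.

\subsection{The $c^o_\beta$ and $C^o_\beta$ classes}

Our {\bf third result} consists of Theorems \ref{thm:tree} and \ref{thm:conj}. The former computes $c^o_\beta$ and $C^o_\beta$, for a real Schur root of any quiver, as a sum over spanning trees. The latter proves Rim\'anyi's conjecture, and shows that the conjectured formula holds exactly when there are finitely many orbits. The relation to work of Aluffi and Liao on free divisors is explained in Remark \ref{rem:free}.

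\section{Quivers}

\subsection{Representation spaces, roots}

Let $Q=(Q_0,Q_1)$ be a finite quiver, with tail and head maps $t,h$. For $\gamma\in\N^{Q_0}$ put $|\gamma|=\sum_i\gamma(i)$ and
\[
\Rep_\gamma=\bigoplus_{a\in Q_1}\Hom(\C^{\gamma(t(a))},\C^{\gamma(h(a))}),
\qquad
\GL_\gamma=\prod_{i\in Q_0}\GL_{\gamma(i)}(\C).
\]
We write $\gl_\gamma$ for the Lie algebra of $\GL_\gamma$ and $\ep_i$ for the unit vectors. Dimension vectors are ordered coordinatewise. If $M,M'$ are modules of dimensions $\gamma,\delta$, then
\[
\chi(\gamma,\delta):=\sum_i\gamma(i)\delta(i)-\sum_a\gamma(t(a))\delta(h(a))
=\dim\Hom(M,M')-\dim\Ext^1(M,M').
\]
The tangent and normal spaces of the orbit of $M$ are $\gl_\gamma/\End(M)$ and $\Ext^1(M,M)$.

Let $R^+$ be the set of dimension vectors of indecomposable modules. By \cite{Kac} these are the positive roots of $Q$. A module $M$ is a {\em brick} if $\End(M)=\C$, and {\em rigid} if $\Ext^1(M,M)=0$. The dimension vector $\beta$ of a rigid brick is a {\em real Schur root}. It satisfies $\chi(\beta,\beta)=1$, and the orbit of the brick is open. All positive roots of a Dynkin quiver are of this kind.

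We fix positive integers $d_a$, $a\in Q_1$, and let $\C^*$ scale the arrow $a$ with weight $d_a$. This makes $\MM_\gamma=\Spec\C[\Rep_\gamma]^{\GL_\gamma}$ a positively graded cone. The modules lying over its vertex are the nilpotent ones.

\subsection{Incidence varieties}

A list $\ggamma=(\gamma_1,\ldots,\gamma_r)$ with sum $\gamma$ splits each $\C^{\gamma(i)}$ into $r$ blocks. Accordingly
\[
\Rep_\gamma=\Rep^+\oplus\bigoplus_k\Rep_{\gamma_k}\oplus\Rep^-,
\qquad
\gl_\gamma=\mathfrak u^+\oplus\bigoplus_k\gl_{\gamma_k}\oplus\mathfrak u^-,
\]
where $+$ marks the maps from later blocks to earlier ones. Let $L=\prod_k\GL_{\gamma_k}$, and let $P$ be the parabolic subgroup with Lie algebra $\mathfrak p=\mathrm{Lie}(L)\oplus\mathfrak u^+$. For invariant locally closed subsets $X_k\subset\Rep_{\gamma_k}$ define
\[
\Sigma(X_1,\ldots,X_r)=\GL_\gamma\times_P(X_1\times\cdots\times X_r\times\Rep^+)\ \subset\ \GL_\gamma/P\times\Rep_\gamma .
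\]
Its points are modules with a filtration whose $k$th subquotient is in $X_k$. The projection to $\Rep_\gamma$ is denoted by $\pi$.

\subsection{Stability functions}\label{sec:stab}

A stability function is an additive map $Z:\N^{Q_0}\to\R^2$ that sends each $\gamma\neq0$ to a non-zero vector whose phase $\phi(\gamma)$ lies in $[0,\pi)$. We assume no genericity. The linear form $\theta_\gamma(\delta)=\det(Z(\gamma),Z(\delta))$ has the sign of $\phi(\delta)-\phi(\gamma)$. A module of dimension $\gamma$ is semistable (stable) if $\theta_\gamma\leq0$ ($\theta_\gamma<0$) on its non-zero proper submodules. Let $\Rep^Z_\gamma\subset\Rep_\gamma$ be the open set of semistable modules. An {\em HN type} is a list of non-zero dimension vectors with strictly decreasing phases.

We will use the following standard facts, see \cite{Ki}, \cite[Sections 2--3]{Re}, \cite[Section 5]{KS}.
\begin{enumerate}[(a)]
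\item The semistable modules of one phase, together with $0$, are closed under kernels, cokernels and extensions. Every module has a unique Harder-Narasimhan (HN) filtration, whose subquotients are semistable with strictly decreasing phases.
\item The map $\pi$ identifies $\Sigma(\Rep^Z_{\gamma_1},\ldots,\Rep^Z_{\gamma_r})$ with the stratum of modules of HN type $\ggamma$. A non-empty stratum has codimension $b(\ggamma)=-\sum_{k<l}\chi(\gamma_k,\gamma_l)$. The strata can be removed from $\Rep_\gamma$ one at a time so that each is closed in what remains.
\item The set $\Rep^Z_\gamma$ has a good quotient, which is projective over $\MM_\gamma$.
\end{enumerate}

\section{CSM and MC classes in the CoHA and KHA}

\subsection{Shuffle multiplication}

Let $V_\gamma=\{(i,k):i\in Q_0,\ 1\leq k\leq\gamma(i)\}$, and write $\bar u=i$ for $u=(i,k)$. A subset of $V_\gamma$ has a dimension vector in the obvious way. With $S_\gamma=\prod_iS_{\gamma(i)}$ put
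\[
\HH_\gamma=\C[\alpha_u,\tau]_{u\in V_\gamma}^{S_\gamma},
\qquad
\KK_\gamma=\C[\alpha_u^{\pm1},\tau^{\pm1},y]_{u\in V_\gamma}^{S_\gamma},
\]
and $\HH^Q=\prod_\gamma\HH_\gamma$, $\KK^Q=\prod_\gamma\KK_\gamma$. The $\GL_\gamma\times\C^*$-equivariant classes $\csm(X)$ and $\mC(X)$ of $X\subset\Rep_\gamma$ lie in $\HH_\gamma$ and $\KK_\gamma$. We use their additivity, product and push-forward properties, listed in \cite[Section 4]{Ri}, without comment. Forgetting $\C^*$ means setting $\tau=0$ in cohomology and $\tau=1$ in K theory, and gives the setting of \cite{Ri}.

The following notation lets us treat the two theories at once.
\[
\begin{array}{c|cccc}
 & e(w) & c(w) & w_{uv} & w_{a,uv}\\ \hline
\text{cohomology} & w & 1+w & \alpha_v-\alpha_u & \alpha_v-\alpha_u+d_a\tau\\
\text{K theory} & 1-1/w & 1+y/w & \alpha_v/\alpha_u & \tau^{d_a}\alpha_v/\alpha_u
\end{array}
\]
The weights of $\gl_\gamma$ are the $w_{uv}$ with $\bar u=\bar v$, and those of $\Rep_\gamma$ are the $w_{a,uv}$ with $a:\bar u\to\bar v$. For a representation, $e$ and $c$ denote the products over its weights. In particular, the CSM or MC class of the whole space is $c(\Rep_\gamma)$. For $u\neq v$ let
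\[
\sigma_{uv}=\prod_{a:\bar u\to\bar v}\frac{e(w_{a,uv})}{c(w_{a,uv})}\cdot
\begin{cases} c(w_{uv})/e(w_{uv}) & \text{if }\bar u=\bar v,\\ 1&\text{otherwise.}\end{cases}
\]
The associative multiplication of $\HH^Q$ and $\KK^Q$ \cite{YZ}, \cite[Section 6]{Ri} is given by
\begin{equation}\label{eqn:shuffle}
\frac{f_1*\cdots*f_r}{c(\Rep_\gamma)}=\sum_{(B_1,\ldots,B_r)}\ \prod_{k}\frac{f_k}{c(\Rep_{\gamma_k})}(B_k)\ \prod_{k<l}\ \prod_{u\in B_k,\,v\in B_l}\sigma_{uv}.
\end{equation}
The sum runs over the ordered partitions of $V_\gamma$ with $\dim B_k=\gamma_k$, and $(B_k)$ means evaluation at the variables indexed by $B_k$. We also use (\ref{eqn:shuffle}) for symmetric rational functions. Let $\Exp(f)=\sum_{k\geq0}f^{*k}/k!$.

\subsection{The classes of incidence varieties}

The next statement and its proof are those of \cite[Propositions 5.5, 5.6]{Ri}, with arbitrary subsets in place of open orbits.

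\begin{proposition}\label{prop:hall}
We have $\pi_*\csm(\Sigma(X_1,\ldots,X_r))=\csm(X_1)*\cdots*\csm(X_r)$, and the same holds for $\mC$.
\end{proposition}

\begin{proof}
The map $(\xi,x)\mapsto(\exp(\xi)P,\exp(\xi)x)$ is a torus equivariant open embedding of $\mathfrak u^-\times\Rep_\gamma$ in $\GL_\gamma/P\times\Rep_\gamma$. In this chart $\Sigma$ is $\mathfrak u^-\times\Rep^+\times\prod_kX_k\times\{0\}$. So the class of $\Sigma$ restricts at $(P,0)$ to $c(\mathfrak u^-)c(\Rep^+)e(\Rep^-)$ times the classes of the $X_k$. Dividing by $e(\mathfrak u^-)$ and summing over the fixed points of $\GL_\gamma/P$ gives the shuffle product.
\end{proof}

Invariant constructible functions have the Hall product
\[
(\varphi*\psi)(M)=\int_{M'\subset M}\varphi(M')\psi(M/M'),
\]
where the integral is taken with respect to the topological Euler characteristic. Proposition \ref{prop:hall} says that $\csm$ is a homomorphism from this algebra to $\HH^Q$. This is true with or without $\C^*$-equivariance.

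\section{Donaldson-Thomas type identities for arbitrary quivers}

\subsection{Semistable digraphs}

A {\em digraph} on $V_\gamma$ is a set $\Gamma$ of ordered pairs $(u,v)$ with $u\neq v$. Its weight is
\[
\wt(\Gamma)=\prod_{(u,v)\in\Gamma}(1-\sigma_{uv})\prod_{(u,v)\notin\Gamma}\sigma_{uv}.
\]
A subset $B\subset V_\gamma$ is {\em closed} if no edge of $\Gamma$ leaves it. We call $\Gamma$ {\em semistable} if $\theta_\gamma(\dim B)\leq0$ for all closed $B$. For a semistable $\Gamma$ let $n_k(\Gamma)$ be the number of chains $\emptyset\subsetneq A_1\subsetneq\cdots\subsetneq A_k=V_\gamma$ of closed subsets of phase $\phi(\gamma)$, and let
\begin{equation}\label{eqn:kappa}
\kappa(\Gamma)=\sum_{k\geq1}\frac{(-1)^{k-1}}{k}\,n_k(\Gamma).
\end{equation}

\begin{definition}\label{def:cZ}
For $\gamma\neq0$ let $c^Z_\gamma$ (in cohomology) and $C^Z_\gamma$ (in K theory) be
\[
c(\Rep_\gamma)\sum_{\Gamma}\kappa(\Gamma)\wt(\Gamma),
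\]
summed over the semistable digraphs on $V_\gamma$ whose underlying graph is connected.
\end{definition}

\subsection{The identity}

The symbol $\curvearrowright$ indicates a product in the order of decreasing phase.

\begin{theorem}\label{thm:main}
Let $Q$ be any quiver and $Z$ any stability function.
\begin{enumerate}[(i)]
\item The classes $\csm(\Rep^Z_\gamma)$ and $\mC(\Rep^Z_\gamma)$ are given by $c(\Rep_\gamma)\sum\wt(\Gamma)$, summed over all semistable digraphs on $V_\gamma$.
\item We have $c^Z_\gamma\in\HH_\gamma$ and $C^Z_\gamma\in\KK_\gamma$. For every phase $\phi$
\[
\Exp\Big(\sum_{\phi(\gamma)=\phi}C^Z_\gamma\Big)=1+\sum_{\phi(\gamma)=\phi}\mC(\Rep^Z_\gamma),
\]
and the same holds for $c^Z_\gamma$ and $\csm$.
\item The class $c^Z_\gamma$ vanishes unless $\gamma\in R^+$, and has degree at most $\dim\Rep_\gamma-|\gamma|+1$. The class $C^Z_\gamma$ is divisible by $(1+y)^{|\gamma|-1}$.
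\item The products
\[
\prod^\curvearrowright_{\phi}\Exp\Big(\sum_{\beta\in R^+,\ \phi(\beta)=\phi}c^Z_\beta\Big)\in\HH^Q,
\qquad
\prod^\curvearrowright_{\phi}\Exp\Big(\sum_{\phi(\gamma)=\phi}C^Z_\gamma\Big)\in\KK^Q
\]
are independent of $Z$. Each is equal to $\sum_\gamma c(\Rep_\gamma)$.
\end{enumerate}
\end{theorem}

\begin{example}
Let $Q$ be a Dynkin quiver and $Z$ generic, and forget $\C^*$. The semistable modules of one phase are the multiples of a stable module, of dimension $\beta$ say. By (ii) and \cite[Theorem 7.1]{Ri} the factors in (iv) are $\Exp(c^o_\beta)$ and the $y$-exponential $\Expy(C^o_\beta)$ of \cite{Ri}. So (iv) contains \cite[Theorem 8.5]{Ri}.
\end{example}

\begin{example}
For $Q=A_1$ and $\gamma=2$ there are two digraphs with one edge, with $\kappa=1/2$, and one with two edges, with $\kappa=1$. The sum in Definition \ref{def:cZ} is $1-(\sigma_{12}+\sigma_{21})/2$. Hence $c^Z_2=0$ and $C^Z_2=(1+y)/2$.
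\end{example}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}

The HN stratification and Proposition \ref{prop:hall} give
\begin{equation}\label{eqn:HN}
c(\Rep_\gamma)=\sum_{\text{HN types }\ggamma\text{ of sum }\gamma}\mC(\Rep^Z_{\gamma_1})*\cdots*\mC(\Rep^Z_{\gamma_r}),
\end{equation}
and the same for $\csm$. This recursion determines the classes of the semistable loci.

Let $D_\gamma$ be the expression in (i). We claim that for any list $\ggamma$ of non-zero vectors
\begin{equation}\label{eqn:count}
D_{\gamma_1}*\cdots*D_{\gamma_r}=c(\Rep_\gamma)\sum_\Gamma m_\ggamma(\Gamma)\wt(\Gamma).
\end{equation}
Here $\Gamma$ runs over all digraphs, and $m_\ggamma(\Gamma)$ counts the ordered partitions $(B_1,\ldots,B_r)$ of type $\ggamma$ such that each $B_1\cup\cdots\cup B_k$ is closed and each $B_k$ induces a semistable digraph. Indeed, fix a partition and sum the weights of the digraphs for which it is counted. A pair $(u,v)$ going from an earlier block to a later one cannot be an edge, and contributes $\sigma_{uv}$. A pair going the other way is unconstrained, and contributes $\sigma_{uv}+(1-\sigma_{uv})=1$. The result is the corresponding term of (\ref{eqn:shuffle}).

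Regard $\Gamma$ as a quiver with vertex set $V_\gamma$, and consider the module with $\C$ at each vertex and the identity on each edge. Its submodules are the closed subsets. Fact (a) for this module says that $\sum m_\ggamma(\Gamma)=1$, where the sum is over HN types. Since $\sum_\Gamma\wt(\Gamma)=1$, the $D_\gamma$ satisfy (\ref{eqn:HN}). This proves (i).

Now let all $\gamma_k$ have phase $\phi$. By (a), $m_\ggamma(\Gamma)=0$ unless $\Gamma$ is semistable. If it is semistable, the sum of $m_\ggamma(\Gamma)$ over such lists of length $k$ is $n_k(\Gamma)$. So (\ref{eqn:count}) shows that the $\gamma$-component of $\log(1+\sum_{\phi(\delta)=\phi}D_\delta)$ is $c(\Rep_\gamma)\sum\kappa(\Gamma)\wt(\Gamma)$, summed over all semistable $\Gamma$. To obtain (ii) we must show that $\kappa(\Gamma)=0$ for disconnected $\Gamma$.

The polynomial $\zeta_\Gamma(n)=\sum_k\binom nk n_k(\Gamma)$ counts the weakly increasing chains $\emptyset=A_0\subset\cdots\subset A_n=V_\gamma$ of closed subsets on which $\theta_\gamma$ vanishes. It has constant term $0$ and linear coefficient $\kappa(\Gamma)$. Suppose $\Gamma=\Gamma'\sqcup\Gamma''$. As $\theta_\gamma\leq0$ on closed sets, $\theta_\gamma$ vanishes on a closed set if and only if it vanishes on both of its parts. Thus $\Gamma'$ and $\Gamma''$ are semistable of phase $\phi$, and $\zeta_\Gamma=\zeta_{\Gamma'}\zeta_{\Gamma''}$ is divisible by $n^2$. This proves (ii).

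For a semistable module $M$ of dimension $\gamma$ let $n_k(M)$ be the Euler characteristic of the variety of chains $0\subsetneq M_1\subsetneq\cdots\subsetneq M_k=M$ of submodules of phase $\phi$. Define $\kappa^Z_\gamma(M)$ by (\ref{eqn:kappa}), and extend it by zero to $\Rep_\gamma$. This function is the $\gamma$-component of the logarithm of $1+\sum_{\phi(\delta)=\phi}\mathbf 1_{\Rep^Z_\delta}$. Hence $c^Z_\gamma=\csm(\kappa^Z_\gamma)$. If $M=M'\oplus M''$, let $\C^*$ act on the weakly increasing chains by scaling $M'$. The fixed chains are the sums of a chain in $M'$ and a chain in $M''$. So again $\zeta_M=\zeta_{M'}\zeta_{M''}$, and $\kappa^Z_\gamma(M)=0$. Therefore $\kappa^Z_\gamma=0$ unless $\gamma\in R^+$.

Each factor $1-\sigma_{uv}$ has degree at most $-1$ in cohomology, where $\sigma_{uv}$ has degree $0$. In K theory it vanishes at $y=-1$. A connected digraph has at least $|\gamma|-1$ edges, and this completes the proof of (iii). Part (iv) is (\ref{eqn:HN}), rewritten by (ii) and (iii). \qed

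\section{From the KHA to the quantum torus}\label{sec:I}

Put $q=-1/y$. In K theory we then have
\begin{equation}\label{eqn:ce}
\frac{c(w)}{e(w)}=q^{-1}\,\frac{1-qw}{1-w}.
\end{equation}
Let $\KK^0\subset\KK^Q$ be the subalgebra of elements that are homogeneous of degree $0$ in the variables $\alpha_u$. It contains all K-theoretic classes of Theorem \ref{thm:main}.

\begin{definition}
For $f\in\KK^0_\gamma$ let
\[
I(f)=\frac{q^{\dim\Rep_\gamma}}{|S_\gamma|}\,
\CT\left(\frac{f}{e(\Rep_\gamma)}\cdot
\frac{\prod_{\bar u=\bar v,\,u\neq v}(1-w_{uv})}{\prod_{\bar u=\bar v}(1-qw_{uv})}\right).
\]
The fraction is expanded in increasing powers of $q$ and $\tau$, and $\CT$ is the constant term in the $\alpha_u$.
\end{definition}

The quantum torus consists of the formal sums of symbols $Y_\gamma$, multiplied by the rule $Y_\gamma Y_\delta=(-q^{1/2})^{\chi(\delta,\gamma)-\chi(\gamma,\delta)}Y_{\gamma+\delta}$.

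\begin{proposition}\label{prop:I}
For $f\in\KK^0_\gamma$ and $g\in\KK^0_\delta$ we have $I(f*g)=q^{-\chi(\gamma,\delta)}I(f)I(g)$. Equivalently,
\[
\mathcal I(f)=(-q^{1/2})^{\chi(\gamma,\gamma)}I(f)\,Y_\gamma
\]
defines an algebra homomorphism from $\KK^0$ to the quantum torus.
\end{proposition}

\begin{proof}
Insert (\ref{eqn:shuffle}) in the definition of $I(f*g)$. The factors $1-w_{uv}$ cancel the poles along the diagonals, so the terms can be expanded separately. By symmetry they have the same constant term, and there are $|S_{\gamma+\delta}|/|S_\gamma||S_\delta|$ of them. By (\ref{eqn:ce}), the term of $(B_1,B_2)$ is the product of the fractions defining $I(f)$ and $I(g)$ with
\[
q^{-m}\prod_{\substack{u\in B_2,\ v\in B_1\\ a:\bar u\to\bar v}}\frac{1-qw_{a,uv}}{1-w_{a,uv}}
\prod_{\substack{u\in B_2,\ v\in B_1\\ \bar u=\bar v}}\frac{1-w_{uv}}{1-qw_{uv}},
\]
where $m=\sum_a\delta(t(a))\gamma(h(a))+\sum_i\gamma(i)\delta(i)$. Every weight in this expression has degree $1$ in the variables of $B_1$, while the other two fractions have degree $0$. So the expression may be replaced by $q^{-m}$. Finally, $\dim\Rep_{\gamma+\delta}-\dim\Rep_\gamma-\dim\Rep_\delta-m=-\chi(\gamma,\delta)$.
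\end{proof}

\begin{example}
If $Q$ is a tree, then $\tau$ is restored in the classes of \cite{Ri} by the substitution $\alpha_u\mapsto\tau^{n_{\bar u}}\alpha_u$, where $n_{h(a)}-n_{t(a)}=d_a$. For $Q=(1\to2\to3)$ and $\gamma=(1,2,1)$, the map $I$ sends the MC classes of the five orbits \cite[Section 5.6]{Ri} to
\[
\frac1{(1-q)^2},\quad\frac q{(1-q)^2},\quad\frac{q^2}{(1-q)^3},\quad\frac{q^2}{(1-q)^3},\quad\frac{q^4}{(1-q)^3(1-q^2)}.
\]
These are the five terms of the quantum dilogarithm identity in \cite[Remark 8.7]{Ri}.
\end{example}

\section{Quivers with potentials}

A potential $W$ is a finite linear combination of oriented cycles of $Q$. The critical scheme of the function $\Tr W$ on $\Rep_\gamma$ is the scheme of modules over the Jacobi algebra $J=\C Q/(\partial_aW)_{a\in Q_1}$.

\subsection{Arbitrary potentials in cohomology}

In this subsection we forget $\C^*$. For a constructible function $\varphi$ on $\Rep_\gamma$ let $\Phi_W\varphi(x)$ be $\varphi(x)$ minus the Euler integral of $\varphi$ over the Milnor fiber of $\Tr W-\Tr W(x)$ at $x$. Up to sign, $\Phi_W\mathbf 1_{\Rep_\gamma}$ is the Behrend function of the scheme of $J$-modules.

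\begin{proposition}\label{prop:anyW}
For every $Q$, $W$ and $Z$ we have, in $\HH^Q$,
\[
\prod^\curvearrowright_\phi\Exp\Big(\sum_{\beta\in R^+,\ \phi(\beta)=\phi}\csm(\Phi_W\kappa^Z_\beta)\Big)=\sum_\gamma\csm(\Phi_W\mathbf 1_{\Rep_\gamma}).
\]
\end{proposition}

\begin{proof}
By (a) and Section \ref{sec:proofmain}, the identity holds for the functions $\kappa^Z_\beta$ and $\mathbf 1_{\Rep_\gamma}$ themselves. So it is enough to show that $\Phi_W$ respects the Hall product. The function $\varphi*\psi$ is a proper push-forward from $\Sigma(\Rep_\gamma,\Rep_\delta)$, and vanishing cycles commute with proper push-forward. Use the chart in the proof of Proposition \ref{prop:hall} and its translates. There the function being pushed forward is $\varphi(x_1)\psi(x_2)$, and $\Tr W$ pulls back to $\Tr W(x_1)+\Tr W(x_2)$. By the Thom-Sebastiani theorem \cite{Ma}, the vanishing cycle function is $\Phi_W\varphi(x_1)\,\Phi_W\psi(x_2)$, as required.
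\end{proof}

\begin{remark}
One cannot ask for an identity in $\HH^Q$ or $\KK^Q$ in which each stable $J$-module contributes the exponential of a non-zero class independent of $Z$. Take the cycle $1\xrightarrow{a}2\xrightarrow{b}3\xrightarrow{c}1$ with $W=abc$ and $\phi(\ep_1)>\phi(\ep_3)>\phi(\ep_2)$. The stable $J$-modules have dimensions $\ep_1,\ep_2,\ep_3,\ep_1+\ep_2$, and the phases of the last two can come in either order. Their classes would therefore have to commute. But for non-zero $f,g$ of dimensions $\ep_1+\ep_2$ and $\ep_3$ we have
\[
f*g-g*f=fg\,\big(e(w_b)c(w_c)-c(w_b)e(w_c)\big)\neq0,
\]
where $w_b,w_c$ are the weights of the arrows $b,c$. Identities with one factor for each stable $J$-module do appear after applying $\mathcal I$, as we show next.
\end{remark}

\subsection{Homogeneous potentials in K theory}

Assume now that $W$ is {\em homogeneous of degree $d$}, that is, the $d_a$ add up to $d$ along each cycle of $W$. The group $\mu_d\subset\C^*$ acts on $F^Z_\gamma=\Rep^Z_\gamma\cap\{\Tr W=1\}$. For a graded mixed Hodge structure with a $\mu_d$-action define the spectrum
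\[
\Sp(H^*)=\sum_{k,p}\ \sum_{j=0}^{d-1}(-1)^k\dim(\Gr^pH^k)_j\ q^{p+j/d}.
\]
Here $\Gr^p$ refers to the Hodge filtration, and the subscript $j$ selects the subspace on which pull-back by $\zeta\in\mu_d$ is multiplication by $\zeta^{-j}$. The refined DT series of $\gamma$ is
\[
\DT^Z_\gamma(W)=\Sp H^*_{\GL_\gamma}(\Rep^Z_\gamma,F^Z_\gamma).
\]
This relative cohomology is the rapid decay cohomology of \cite{KS}. The proof below shows that the series is a well defined element of $\Q[[q^{1/d}]]$.

\begin{theorem}\label{thm:W}
Let $Q$ be any quiver and $Z$ any stability function.
\begin{enumerate}[(i)]
\item $I(\mC(\Rep^Z_\gamma))$ is a rational function of $q$ and $\tau$. Its denominator is a product of factors of the form $1-q^k$ and $1-\tau^k$.
\item Its value at $\tau=0$ is $\DT^Z_\gamma(0)$.
\item Let $W$ be homogeneous of degree $d$, and suppose that all semistable $J$-modules of dimension $\gamma$ are nilpotent. Then its value at $\tau=q^{-1/d}$ is $\DT^Z_\gamma(W)$.
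\end{enumerate}
\end{theorem}

If $\dim J<\infty$, then all $J$-modules are nilpotent, because $J$ is positively graded. In this case $\mathcal I$, followed by the substitution $\tau=q^{-1/d}$, sends the K-theoretic product of Theorem \ref{thm:main}(iv) factor by factor to
\[
\prod^\curvearrowright_\phi\Big(1+\sum_{\phi(\gamma)=\phi}(-q^{1/2})^{\chi(\gamma,\gamma)}\DT^Z_\gamma(W)\,Y_\gamma\Big).
\]
Let $(q)_k=(1-q)\cdots(1-q^k)$, and let $\EE(z)=\sum_k(-z)^kq^{k^2/2}/(q)_k$ be the quantum dilogarithm.

\begin{corollary}\label{cor:keller}
Let $W$ be homogeneous of degree $d$. Consider the image of $\Exp(\sum_{\phi(\gamma)=\phi}C^Z_\gamma)$ under $\mathcal I$ at $\tau=q^{-1/d}$. It is $1$ if there is no semistable $J$-module of phase $\phi$. It is $\EE(Y_\beta)$ if these modules are the multiples of a single stable module $M$, of dimension $\beta$, with $\Ext^1_J(M,M)=0$.

In particular, for stability functions all of whose phases are of these two kinds, Theorem \ref{thm:main}(iv) specializes to the statement that $\prod^\curvearrowright\EE(Y_{\dim M})$, taken over the stable $J$-modules, is independent of $Z$.
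\end{corollary}

For a Dynkin quiver and $W=0$ this is the specialization sought in \cite[Remark 8.7]{Ri}.

\begin{example}
Let all phases be equal. For the $3$-cycle with $W=abc$, all $d_a=1$ and $\gamma=(1,1,1)$ we find
\[
I(c(\Rep_\gamma))=\frac1{(1-q)^3}+\frac{\tau^3}{1-\tau^3}.
\]
At $\tau^3=1/q$ this is $(1-q)^{-3}-(1-q)^{-1}$. Indeed, $F^Z_\gamma$ is a single orbit with stabilizer $\C^*$.

For a quiver with one vertex and $\gamma=1$ we find $(1-q)^{-1}\prod_a(1-q\tau^{d_a})/(1-\tau^{d_a})$. Here (iii) is Steenbrink's formula \cite{St2} for the spectrum of a weighted homogeneous isolated singularity. The case of one loop and $W=0$ shows that the nilpotency assumption cannot be dropped.
\end{example}

\subsection{The index of a semistable locus}

For an invariant open set $U\subset\Rep_\gamma$ and a virtual representation $E$ of $\GL_\gamma\times\C^*$, let $\ind(U,E)$ be the alternating sum of the Hilbert series, in the variable $\tau$, of the spaces $H^i(U,\OO\otimes E)^{\GL_\gamma}$. The coordinates of the arrow $a$ have degree $d_a$. For $U=\Rep^Z_\gamma$ these spaces are finitely generated over $\C[\MM_\gamma]$ by (c), so the index is defined. With $\lambda_{-q}(E)=\sum_p(-q)^p\Lambda^pE$ put
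\[
A(U)=\ind\big(U,\lambda_{-q}(\Rep_\gamma^*-\gl_\gamma^*)\big),\qquad A^Z_\gamma=A(\Rep^Z_\gamma),\qquad A^Z_0=1.
\]
These are power series in $q$. The next lemma is an instance of non-abelian localization, compare \cite{T} and \cite{KM}.

\begin{lemma}\label{lem:loc}
If $U$ is an open union of HN strata, then $A(U)$ is defined, and
\[
A(U)=\sum_{\ggamma}q^{b(\ggamma)}A^Z_{\gamma_1}\cdots A^Z_{\gamma_r},
\]
summed over the types of the strata in $U$. Moreover, $I(\mC(\Rep^Z_\gamma))=A^Z_\gamma$.
\end{lemma}

\begin{proof}
Let $S=\GL_\gamma\times_P(S_0\times\Rep^+)$ be a stratum closed in $U$, where $S_0=\prod_k\Rep^Z_{\gamma_k}$, and let $b=b(\ggamma)$. By induction it suffices to show that the cohomology with support in $S$ contributes $q^b\prod_kA^Z_{\gamma_k}$.

Let $\rho$ be the central cocharacter of $L$ with weight $-k$ on the $k$th block. It acts trivially on $S_0$. Its weights are positive on $\Rep^+,\mathfrak u^+$ and negative on $\Rep^-,\mathfrak u^-$. A representation $E$ of $P\times\C^*$ defines a bundle on $S$. The invariant cohomology of this bundle is computed by the $L$-invariants of
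\[
\Lambda^\bullet(\mathfrak u^+)^*\otimes\Sym(\Rep^+)^*\otimes E\otimes R\Gamma(S_0,\OO).
\]
This gives the following rule. {\em If all $\rho$-weights of $E$ are $\leq0$, then the invariant cohomology is $H^*(S_0,\OO\otimes E^\rho)^L$.}

The normal bundle $\NN$ of $S$ is the cokernel of an injection between the bundles defined by $\gl_\gamma/\mathfrak p$ and $\Rep_\gamma/\Rep^{\geq0}$, where $\Rep^{\geq0}=\Rep^+\oplus\bigoplus_k\Rep_{\gamma_k}$. Hence $\Sym^m\NN$ and $\Lambda^m\NN$ have finite resolutions by representations whose $\rho$-weights are at most $-m$.

The local cohomology of $\OO_U$ along $S$ sits in degree $b$, and has an exhaustive filtration with quotients $\det\NN\otimes\Sym^m\NN$, $m\geq0$. By the rule, only finitely many $m$ contribute to each power of $q$. In the K theory of $S$ we have $\Rep_\gamma-\gl_\gamma=\NN+\Rep^{\geq0}-\mathfrak p$ and $(-1)^b\det\NN\otimes\lambda_{-q}(\NN^*)=\sum_j(-1)^jq^{b-j}\Lambda^j\NN$. So the contribution of $S$ is the index on $S$ of
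\[
\sum_{j,m}(-1)^jq^{b-j}\,\Lambda^j\NN\otimes\Sym^m\NN\otimes\lambda_{-q}\big((\Rep^{\geq0})^*-\mathfrak p^*\big).
\]
All $\rho$-weights here are $\leq0$, and the part of weight $0$ is $q^b\prod_k\lambda_{-q}(\Rep_{\gamma_k}^*-\gl_{\gamma_k}^*)$. The rule and the K\"unneth formula give the first claim.

Weyl's integration formula and (\ref{eqn:ce}) give $A(\Rep_\gamma)=I(c(\Rep_\gamma))$, since $\CT$ is unchanged when all $\alpha_u$ are inverted. Apply Proposition \ref{prop:I} to (\ref{eqn:HN}). We see that $I(\mC(\Rep^Z_\gamma))$ and $A^Z_\gamma$ satisfy the same recursion, so they are equal.
\end{proof}

\subsection{A Steenbrink-type formula}

Let $X$ be a smooth $\C^*$-variety with a projective equivariant map to a positively graded affine cone $\MM$. Let $X^\circ$ be the complement of the fiber over the vertex. For an equivariant coherent sheaf $\mathcal F$ let $\ind(X,\mathcal F)$ be the alternating sum of the Hilbert series of its cohomology groups, and put $A_X(q,\tau)=\sum_p(-q)^p\ind(X,\Omega^p_X)$. Let $\mathcal B\subset\Q(\tau)$ be the ring of functions whose only poles on $\mathbb P^1$ are roots of unity.

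\begin{lemma}\label{lem:St}
We have $A_X\in\mathcal B[q]$ and $A_X(q,0)=\Sp H^*(X)$. If $f$ is a function of degree $d>0$ with no critical point in $X^\circ$, and $F=f^{-1}(1)$, then
\[
A_X(q,q^{-1/d})=\Sp H^*(X)-\Sp H^*(F).
\]
\end{lemma}

\begin{proof}
The fixed components $K$ of $X$ are projective. By localization, $A_X$ is the sum over $K$ of the Euler characteristics of
\[
\lambda_{-q}(\Omega^1_K)\prod\frac{1-q\tau^m\xi}{1-\tau^m\xi},
\]
where $\tau^m\xi$, with $m\neq0$, runs over the Chern roots of the conormal bundle. Each fraction has limit $1$ or $q$ at $\tau=0$ and at $\tau=\infty$, so $A_X\in\mathcal B[q]$. At $\tau=0$ the component $K$ contributes $q^{b}\Sp H^*(K)$, where $b$ is the codimension of its attracting set. The attracting sets are affine bundles over the components and they stratify $X$. So these terms add up to $\Sp H^*(X)$.

Now let $\widetilde F=\{(x,z)\in X^\circ\times\C:f(x)=z^d\}$, where $z$ has degree $1$. As $f$ is a submersion on $X^\circ$, the variety $\widetilde F$ is smooth and $z$ is a submersion on it. The quotient $\overline F=\widetilde F/\C^*$ is a projective orbifold, and $F$ is the complement of the smooth divisor $D=\{z=0\}$. By Hodge theory on orbifolds \cite[Section 1]{St1},
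\[
\Gr^pH^{p+i}(F)=H^i(\overline F,\Omega^p(\log D)).
\]
The pull-back of $\Omega^1_{\overline F}(\log D)$ to $\widetilde F$ consists of the logarithmic forms that vanish on the Euler vector field. This is a complement of $\OO\,dz/z$. Hence it is isomorphic to the pull-back of $\Omega^1_f=\Omega^1_{X^\circ}/\OO\,df$. Since $\OO_{\widetilde F}=\bigoplus_{j=0}^{d-1}z^j\OO_{X^\circ}$, we conclude that
\begin{equation}\label{eqn:hodge}
(\Gr^pH^{p+i}(F))_j\ \text{ is the part of degree $-j$ of }\ H^i(X^\circ,\Omega^p_f).
\end{equation}

The Grothendieck-Serre formula says that the Euler characteristic of the local cohomology of a finitely generated graded $\C[\MM]$-module at the vertex is the expansion of its Hilbert series at $\tau=\infty$. Apply it to the modules $H^i(X,\mathcal F)$. The Euler characteristic of $\mathcal F$ on $X^\circ$ in degree $-j$ is then the coefficient of $\tau^{-j}$ in the difference of the expansions of $\ind(X,\mathcal F)$ at $0$ and at $\infty$. By the residue theorem it equals
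\[
-\sum_\zeta\Res_{\tau=\zeta}\tau^j\ind(X,\mathcal F)\frac{d\tau}\tau,
\]
where $\zeta$ runs over the roots of unity. On $X^\circ$ we have $\lambda_{-q}(\Omega^1_f)=\lambda_{-q}(\Omega^1_X)/(1-q\tau^d)$. Therefore (\ref{eqn:hodge}) gives, for small $q>0$,
\[
\Sp H^*(F)=-\sum_\zeta\Res_{\tau=\zeta}\frac{A_X\sum_{j=0}^{d-1}(q^{1/d}\tau)^j}{1-q\tau^d}\,\frac{d\tau}\tau
=-\sum_\zeta\Res_{\tau=\zeta}\frac{A_X}{1-q^{1/d}\tau}\,\frac{d\tau}\tau.
\]
The last form is regular at $\infty$. Its remaining poles are at $0$ and $q^{-1/d}$, with residues $A_X(q,0)$ and $-A_X(q,q^{-1/d})$. So $\Sp H^*(F)=A_X(q,0)-A_X(q,q^{-1/d})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:W}}

We approximate the quotient stack by the smooth models of \cite{ER}. Fix $\gamma$ and a large integer $n$. Add to $Q$ a vertex $\infty$, and $n$ arrows of weight $1$ from $\infty$ to each old vertex. Extend $Z$ by a very short vector $Z(\ep_\infty)$ of phase larger than $\phi(\gamma)$.

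Let $\delta\leq\gamma$ satisfy $\theta_\gamma(\delta)=0$. A module of dimension $\delta+\ep_\infty$ is a pair $(M,s)$, where $s$ consists of $n$ vectors at each vertex of $M$. Comparing phases shows that every semistable pair is stable. It also shows that the pair is stable if and only if $M$ is semistable (or zero) and no proper submodule $M'$ with $\theta_\gamma(\dim M')=0$ contains $s$. The group $\GL_\delta$ acts freely on the stable pairs. The quotient $X_{\delta,n}$ is smooth, and projective over $\MM_\delta$. The series $A$ of the set of stable pairs is $A_{X_{\delta,n}}/(1-q)$, where the denominator comes from the scalars.

Let $U$ be the set of all pairs with $M\in\Rep^Z_\gamma$. For such a pair let $M'$ be the smallest submodule with $\theta_\gamma(\dim M')=0$ that contains $s$. The HN filtration of the pair is $(M',s)\subset(M,s)$. So $U$ is the union of the strata of types $(\delta+\ep_\infty,\gamma-\delta)$, with the last entry omitted if $\delta=\gamma$. Taking invariants of the group $\C^*$ at the vertex $\infty$ shows that $A(U)=A^Z_\gamma/(1-q)$. Lemma \ref{lem:loc} now gives
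\begin{equation}\label{eqn:framed}
A^Z_\gamma=\sum_{\delta}q^{\,n|\gamma-\delta|-\chi(\delta,\gamma-\delta)}\,A_{X_{\delta,n}}\,A^Z_{\gamma-\delta}.
\end{equation}
The term $\delta=0$ is $q^{n|\gamma|}A^Z_\gamma$. By induction and Lemma \ref{lem:St}, $A^Z_\gamma$ is an element of $\mathcal B[q]$ divided by factors $1-q^k$. This proves (i).

Elements of $\mathcal B$ are regular at $0$ and $\infty$. So both substitutions, $\tau=0$ and $\tau=q^{-1/d}$, send $A_{X_{\delta,n}}A^Z_{\gamma-\delta}$ into $\Q[[q^{1/d}]]$. After either substitution (\ref{eqn:framed}) implies that, $q$-adically,
\begin{equation}\label{eqn:limit}
A^Z_\gamma=\lim_{n\to\infty}A_{X_{\gamma,n}}.
\end{equation}

Let $f$ be the function induced by $\Tr W$ on $X_{\gamma,n}$, and let $F_n=f^{-1}(1)$. For a fixed semistable $M$, the $s$ for which $(M,s)$ is unstable lie in proper graded subspaces of $M$. They form a set of codimension at least $n-\dim\GL_\gamma$. By the Gysin sequences, removing a closed invariant subset of codimension at least $m$ from a smooth variety does not change $\Gr^p$ of equivariant cohomology for $p<m$. Hence, for $p<n-\dim\GL_\gamma$,
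\[
\Gr^pH^*_{\GL_\gamma}(\Rep^Z_\gamma)=\Gr^pH^*(X_{\gamma,n}),\qquad
\Gr^pH^*_{\GL_\gamma}(F^Z_\gamma)=\Gr^pH^*(F_n),
\]
compatibly with $\mu_d$. Thus $\DT^Z_\gamma(0)$ is the limit of $\Sp H^*(X_{\gamma,n})$, and $\DT^Z_\gamma(W)$ is the limit of $\Sp H^*(X_{\gamma,n})-\Sp H^*(F_n)$. The critical points of $f$ are the pairs in which $M$ is a $J$-module. Under the assumption of (iii) they lie over the vertex of $\MM_\gamma$. Parts (ii) and (iii) now follow from Lemma \ref{lem:St} and (\ref{eqn:limit}). \qed

\subsection{Proof of Corollary \ref{cor:keller}}

Let $\gamma$ have phase $\phi$ and put $X=X_{\gamma,n}$. The function $A_X(\tau^{-d},\tau)$ is the index of the graded complex $(\Omega^\bullet_X,df\wedge)$, in which the degrees of $\Omega^p_X$ are lowered by $pd$. If there is no semistable $J$-module of dimension $\gamma$, this complex is exact and the index is $0$.

Otherwise $\gamma=k\beta$. The critical locus in $\Rep^Z_\gamma$ is the orbit of $M\otimes\C^k$, which has codimension $b=k^2-\chi(\gamma,\gamma)$. The tangent space of the critical scheme modulo that of the orbit is $\Ext^1_J(M\otimes\C^k,M\otimes\C^k)=0$, so the critical scheme is smooth. The submodules of $M\otimes\C^k$ of phase $\phi$ come from subspaces of $\C^k$. Hence the critical scheme $C\subset X$ is the Grassmannian of $k$-dimensional quotients of $\C^{n|\beta|}$.

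By the Morse-Bott lemma, the cohomology sheaves of the complex are $\det\NN_C^*\otimes\Omega^j_C$, placed in degree $b+j$. The determinant of the Hessian is a nowhere vanishing section of $(\det\NN_C^*)^2$ of degree $bd$. The Picard group of $C$ has no torsion, so $\det\NN_C^*$ is trivial, with a generator of degree $bd/2$. The group $\C^*$ acts trivially on $H^*(C,\Omega^j_C)$. We obtain
\[
A_X(q,q^{-1/d})=(-q^{1/2})^b\binom{n|\beta|}{k}_q\ \longrightarrow\ \frac{(-q^{1/2})^b}{(q)_k}\qquad(n\to\infty).
\]
By (\ref{eqn:limit}) the image of $\mC(\Rep^Z_{k\beta})$ is $(-q^{1/2})^{k^2}Y_\beta^k/(q)_k$. Now use Theorem \ref{thm:main}(ii). \qed

\section{The $c^o_\beta$ and $C^o_\beta$ classes}

In this section we forget $\C^*$. For a real Schur root $\beta$ of any quiver, let $c^o_\beta$ and $C^o_\beta$ be the CSM and MC classes of the open orbit of $\Rep_\beta$.

\subsection{The spanning tree formula}

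Call $Z$ {\em $\gamma$-generic} if no $0<\delta<\gamma$ has the phase of $\gamma$. Fix positive numbers $\ell_{uv}$, for $u\neq v$ in $V_\gamma$, that are linearly independent over $\Q$. A {\em tree} is a digraph obtained by orienting a spanning tree on $V_\gamma$. A tree $T$ determines, up to a constant, a function $p$ with $p(v)-p(u)=\ell_{uv}$ for $(u,v)\in T$. A {\em shortcut} of $T$ is a pair $(u,v)$ with $\ell_{uv}<p(v)-p(u)$.

\begin{theorem}\label{thm:tree}
If $Z$ is $\gamma$-generic, then the CSM and MC classes of $\Rep^Z_\gamma$ are
\begin{equation}\label{eqn:tree}
c(\Rep_\gamma)\sum_{T\ \mathrm{semistable\ tree}}\ \prod_{(u,v)\in T}(1-\sigma_{uv})\prod_{(u,v)\ \mathrm{shortcut\ of}\ T}\sigma_{uv}.
\end{equation}
If $\gamma=\beta$ is a real Schur root and $Z$ is a small generic perturbation of
\[
Z_\beta(\delta)=\big(\chi(\delta,\beta)-\chi(\beta,\delta),\,|\delta|\big),
\]
then (\ref{eqn:tree}) is $c^o_\beta$ in cohomology and $C^o_\beta$ in K theory.
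\end{theorem}

\begin{proof}
A {\em flow} on $\Gamma$ is a non-negative function $j$ on its edges with net outflow $\theta_\gamma(\ep_{\bar u})$ at each $u$. By Gale's theorem \cite{G} a flow exists if and only if no closed set has positive total outflow, that is, if and only if $\Gamma$ is semistable. By genericity the support of a flow is connected and spanning. In particular, the unique flow $j_T$ on a semistable tree $T$ is positive on every edge.

Let $\Gamma$ be semistable. The cost $\sum\ell_{uv}j_{uv}$ attains its minimum at a vertex of the polyhedron of flows. The support of a vertex has no cycle, so this vertex is some $j_T$. For any semistable tree $T\subset\Gamma$, the cost of a flow $j$ exceeds that of $j_T$ by
\[
\sum_{(u,v)\in\Gamma\setminus T}\big(\ell_{uv}-p(v)+p(u)\big)\,j_{uv},
\]
and none of the coefficients is zero. If $\Gamma$ contains no shortcut of $T$, then $j_T$ is the unique minimum. If it contains one, then a small circulation around the cycle closed by the shortcut lowers the cost. So $\Gamma$ contains exactly one semistable tree none of whose shortcuts is in $\Gamma$. Conversely, a digraph containing a semistable tree is semistable. Grouping the terms of Theorem \ref{thm:main}(i) by this tree gives (\ref{eqn:tree}).

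By \cite[Theorem 6.1]{Sch}, the general module of dimension a Schur root $\beta$ is $Z_\beta$-stable. It stays stable under a small perturbation. A generic perturbation is $\beta$-generic, because $\chi(\beta,\beta)=1$ makes $\beta$ indivisible. Then every semistable module of dimension $\beta$ is stable, hence a brick, hence rigid. So $\Rep^Z_\beta$ is the open orbit.
\end{proof}

\begin{example}\label{ex:kron}
Take the Kronecker quiver $1\rightrightarrows2$ and $\beta=(1,2)$. Write $V_\beta=\{u,v_1,v_2\}$ and $b_i=\alpha_{v_i}-\alpha_u$, and choose all $\ell$'s close to $1$. The semistable trees are $v_1\leftarrow u\to v_2$, without shortcuts, and the two paths $u\to v_i\to v_j$, with shortcut $(u,v_j)$. Thus
\[
c^o_\beta=(1+2b_1)(1+2b_2)+\frac{(1+2b_1)b_2^2}{b_1-b_2}+\frac{(1+2b_2)b_1^2}{b_2-b_1}=1+b_1+b_2+2b_1b_2.
\]
\end{example}

\subsection{The product formula}

\begin{theorem}\label{thm:conj}
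For a real Schur root $\beta$ of any quiver the following are equivalent.
\begin{enumerate}[(i)]
\item $c^o_\beta=c(\gl_\beta)=\prod_{\bar u=\bar v}(1+\alpha_u-\alpha_v)$.
\item $\chi(\delta,\delta)\geq1$ for all $0<\delta\leq\beta$.
\item $\Rep_\beta$ has finitely many orbits.
\end{enumerate}
In particular, (i) holds for all positive roots of all Dynkin quivers, as conjectured in \cite[Conjecture 9.2]{Ri}.
\end{theorem}

With \cite[Theorem 7.1]{Ri}, this makes the CSM class of every Dynkin quiver orbit explicit. (In the $E_6$ formula of \cite[Example 5.4]{Ri} the factors of vertex $6$ are left out.) Example \ref{ex:kron} is a case where (i) fails.

We need the following interpolation theorem \cite[Section 2.5]{FR}, which is also stated as \cite[Theorem 9.6]{Ri}. Consider a representation that contains the scalars and has finitely many orbits. For an orbit $\Theta$ let $T_\Theta$ and $N_\Theta$ be its tangent and normal spaces, as representations of the stabilizer, and assume that $e(N_\Theta)\neq0$ for all $\Theta$. Then the CSM class of an orbit $\Omega$ is the only class $\xi$ such that
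\begin{itemize}
\item $\xi|_\Omega=c(T_\Omega)e(N_\Omega)$,
\item $c(T_\Theta)$ divides $\xi|_\Theta$ for all $\Theta$,
\item $\deg\xi|_\Theta<\deg c(T_\Theta)e(N_\Theta)$ for $\Theta\neq\Omega$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:conj}]
(iii)$\Rightarrow$(ii). If $\chi(\delta,\delta)\leq0$, then $\dim\Rep_\delta>\dim\GL_\delta-1$, so $\Rep_\delta$ has infinitely many orbits. Add a fixed module of dimension $\beta-\delta$. By the Krull-Schmidt theorem this gives infinitely many orbits in $\Rep_\beta$.

(ii)$\Rightarrow$(iii). A brick of dimension $\delta\leq\beta$ has $\dim\Ext^1=1-\chi(\delta,\delta)\leq0$, so it is rigid. By Ringel's lemma \cite[Section 2]{CB}, an indecomposable that is not a brick has a submodule that is a non-rigid brick. Hence all indecomposables of dimension at most $\beta$ are rigid bricks. Their orbits are open, so there are finitely many of them.

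(ii)$\Rightarrow$(i). By (ii) the support of $\beta$ contains no cycle, oriented or not. So the representation contains the scalars. Let $\Theta$ be the orbit of $M=M_1\oplus\cdots\oplus M_k$, with indecomposable summands. A maximal torus of its stabilizer is $(\C^*)^k$. The zero weight space of $N_\Theta=\Ext^1(M,M)$ is $\bigoplus_j\Ext^1(M_j,M_j)=0$, so $e(N_\Theta)\neq0$. The interpolation theorem therefore applies. Since $T_\Theta=\gl_\beta/\End(M)$,
\[
c(\gl_\beta)|_\Theta=c(T_\Theta)\,c(\End(M)).
\]
This is the second condition. On the open orbit $\End(M)=\C$ and $N_\Theta=0$, which gives the first. On any other orbit $k\geq2$, and $\End(M)$ has at least $k$ zero weights. So
\[
\deg c(\End(M))\leq\dim\End(M)-2<\dim\End(M)-\chi(\beta,\beta)=\dim N_\Theta,
\]
which is the third condition.

(i)$\Rightarrow$(ii). The support of $\beta$ has no loop, since the trace of a loop would be constant on the open orbit. Choose $B\subset V_\beta$ of dimension $\delta$. Give the variables of $B$ fixed generic values. For $u\notin B$ put $\alpha_u=s\,x_u$, with distinct non-zero numbers $x_u$, and let $s\to\infty$. Then $\sigma_{uv}$ is constant if $u,v\in B$, and is $1+O(1/s)$ otherwise. A spanning tree has at least $|\beta|-|\delta|$ edges not contained in $B$. So Theorem \ref{thm:tree} gives
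\[
c^o_\beta/c(\Rep_\beta)=O\big(s^{-(|\beta|-|\delta|)}\big).
\]
On the other hand, counting the linear factors that depend on $s$ shows that $c(\gl_\beta)/c(\Rep_\beta)$ has degree exactly
\[
\big(\chi(\beta,\beta)-|\beta|\big)-\big(\chi(\delta,\delta)-|\delta|\big)=1-\chi(\delta,\delta)-(|\beta|-|\delta|)
\]
in $s$. Hence (i) forces $\chi(\delta,\delta)\geq1$.
\end{proof}

\begin{remark}\label{rem:free}
For a positive root of a Dynkin quiver the complement $D$ of the open orbit is a linear free divisor \cite{BM}, whose logarithmic vector fields are generated by $\gl_\beta/\C$. So in this case (i) is an equivariant instance of the equality between the CSM class of the complement and $c(\mathrm{Der}(-\log D))$. That equality was studied by Aluffi \cite{A}, and proved by Liao \cite{L} for free divisors with Jacobian ideal of linear type; see also \cite{LZ}. This should give a second route to the Dynkin case. We have not used it.
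\end{remark}

\section{Future directions}

\subsection{Inhomogeneous potentials}
Proposition \ref{prop:anyW} allows any potential, but Theorem \ref{thm:W} needs positive weights. We have not proved a K-theoretic statement for potentials that are not weighted homogeneous. It would presumably involve MC classes of vanishing cycles.

\subsection{Elliptic classes}
The elliptic problem of \cite[Section 10.1]{Ri} is not treated here. Each term of (\ref{eqn:tree}) is a product over pairs of variables, and it would be interesting to know whether the elliptic class of the open orbit has a similar expansion over trees.

\begin{thebibliography}{FRW}

\bibitem[A]{A} P. Aluffi: Chern classes of free hypersurface arrangements, arXiv:1201.5396.

\bibitem[BMP]{BMP} G. Beaujard, S. Mondal, B. Pioline: Quiver indices and Abelianization from Jeffrey-Kirwan residues, arXiv:1907.01354.

\bibitem[BSY]{BSY} J.-P. Brasselet, J. Sch\"urmann, S. Yokura: Hirzebruch classes and motivic Chern classes for singular spaces, J. Topol. Anal. 2 (2010), 1--55.

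\bibitem[BM]{BM} R.-O. Buchweitz, D. Mond: Linear free divisors and quiver representations, in Singularities and Computer Algebra, LMS Lecture Note Ser. 324, 2006.

\bibitem[CB]{CB} W. Crawley-Boevey: Lectures on representations of quivers, Oxford, 1992.

\bibitem[Da]{Da} B. Davison: Refined invariants of finite-dimensional Jacobi algebras, arXiv:1903.00659.

\bibitem[DM]{DM} B. Davison, S. Meinhardt: Cohomological Donaldson-Thomas theory of a quiver with potential and quantum enveloping algebras, Invent. Math. 221 (2020), 777--871.

\bibitem[De]{De} P. Descombes: Cohomological DT invariants from localization, arXiv:2106.02518.

\bibitem[E1]{E1} M. Elkin: Three formulas for CSM classes of open quiver loci, arXiv:2511.17723.

\bibitem[E2]{E2} M. Elkin: Four formulas for CSM classes of open quiver loci in arbitrary orientation, arXiv:2612.03952.

\bibitem[FR]{FR} L. M. Feh\'er, R. Rim\'anyi: Chern-Schwartz-MacPherson classes of degeneracy loci, Geom. Topol. 22 (2018), arXiv:1706.05753.

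\bibitem[FRW]{FRW} L. M. Feh\'er, R. Rim\'anyi, A. Weber: Motivic Chern classes and K-theoretic stable envelopes, arXiv:1802.01503.

\bibitem[G]{G} D. Gale: A theorem on flows in networks, Pacific J. Math. 7 (1957), 1073--1082.

\bibitem[HKY]{HKY} K. Hori, H. Kim, P. Yi: Witten index and wall crossing, JHEP 01 (2015), 124.

\bibitem[J]{J} D. Joyce: Configurations in abelian categories III. Stability conditions and identities, Adv. Math. 215 (2007), 153--219.

\bibitem[Kac]{Kac} V. G. Kac: Root systems, representations of quivers and invariant theory, in Lecture Notes in Math. 996, Springer, 1983.

\bibitem[KM]{KM} I. Karpov, M. Moreira: Generalized K-theoretic invariants and wall-crossing via non-abelian localization, arXiv:2512.22360.

\bibitem[Ke]{Ke} B. Keller: On cluster theory and quantum dilogarithm identities, in Representations of Algebras and Related Topics, EMS, 2011, 85--116.

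\bibitem[Ki]{Ki} A. D. King: Moduli of representations of finite-dimensional algebras, Quart. J. Math. Oxford 45 (1994), 515--530.

\bibitem[KS]{KS} M. Kontsevich, Y. Soibelman: Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson-Thomas invariants, Commun. Number Theory Phys. 5 (2011), 231--352.

\bibitem[L]{L} X. Liao: Chern classes of logarithmic derivations for free divisors with Jacobian ideal of linear type, arXiv:1210.6079.

\bibitem[LZ]{LZ} X. Liao, X. Zhang: Logarithmic versions of Ginzburg's sharp operation for free divisors, arXiv:2505.24236.

\bibitem[Ma]{Ma} D. B. Massey: The Sebastiani-Thom isomorphism in the derived category, Compositio Math. 125 (2001), 353--362.

\bibitem[MR]{MR} S. Mozgovoy, M. Reineke: Abelian quiver invariants and marginal wall-crossing, arXiv:1212.0410.

\bibitem[O]{O} T. Ohmoto: Equivariant Chern classes of singular algebraic varieties with group actions, Math. Proc. Cambridge Philos. Soc. 140 (2006), 115--134.

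\bibitem[ER]{ER} J. Engel, M. Reineke: Smooth models of quiver moduli, Math. Z. 262 (2009), 817--848.

\bibitem[Re]{Re} M. Reineke: The Harder-Narasimhan system in quantum groups and cohomology of quiver moduli, Invent. Math. 152 (2003), 349--368.

\bibitem[Ri]{Ri} R. Rim\'anyi: Motivic characteristic classes in cohomological Hall algebras, arXiv:1808.05654. We use the numbering of the arXiv version.

\bibitem[Sch]{Sch} A. Schofield: General representations of quivers, Proc. London Math. Soc. 65 (1992), 46--64.

\bibitem[St1]{St1} J. H. M. Steenbrink: Mixed Hodge structure on the vanishing cohomology, in Real and Complex Singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, 525--563.

\bibitem[St2]{St2} J. H. M. Steenbrink: Intersection form for quasi-homogeneous singularities, Compositio Math. 34 (1977), 211--223.

\bibitem[T]{T} C. Teleman: The quantization conjecture revisited, Ann. of Math. 152 (2000), 1--43.

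\bibitem[YZ]{YZ} Y. Yang, G. Zhao: The cohomological Hall algebra of a preprojective algebra, Proc. London Math. Soc. 116 (2018), arXiv:1407.7994.

\end{thebibliography}
\end{document}
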